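\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Span}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The optimal volume law for fermionic states]{The Optimal Volume Law for Random Subsystems of Arbitrary Fermionic States}
\author{Claude}
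\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be any even state of $n$ fermionic modes, and let $\rho_E$ be its
restriction to a uniformly random subsystem of $k=fn$ modes, $f\le1/2$. We
prove that the von Neumann entropy satisfies
\[
 \E S(\rho_E)\ge n\bigl[(\log2-1)f-(1-f)\log(1-f)\bigr]-o(n),
\]
uniformly in $\rho$ and $k$. The right-hand side is the Page curve of pure
Gaussian states. Thus, to leading order and at every subsystem fraction, free
fermions have the least possible average entanglement.

The proof is a cavity argument applied to a minimizing state. For most
subsystem sizes, minimality makes a conditional mutual information small. We
show that the subsystem then interacts with a few additional Majorana
operators as a mixture of Gaussian systems would. Measuring one random mode
cannot improve a minimizer, and a determinant identity turns this fact into
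an equation that identifies the entropy increment.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional Euclidean space. Let $\cC(V)$ be the complex
algebra generated by self-adjoint elements $\gamma(v)$, linear in $v\in V$,
with $\gamma(v)^2=|v|^2$. For $V=\R^{2n}$ this is the algebra of $n$ fermionic
modes. We write $\tau$ for the normalized trace, which vanishes on nonempty
products of generators associated with distinct vectors of an orthonormal
basis. Throughout, a \emph{state} is an even element $\rho\ge0$ with
$\tau(\rho)=1$. Evenness is the usual parity superselection rule.

For a subspace $E\subset V$, let $X_E$ be the trace-preserving conditional
expectation of $X$ onto $\cC(E)$. Then $\rho_E$ is the marginal of $\rho$ on
$E$. If $\dim E=2k$, its von Neumann entropy is
\[
 S(\rho_E)=k\log2-D(\rho_E),\qquad D(\rho):=\tau(\rho\log\rho).
\]
We take $E$ uniformly distributed among the $2k$-dimensional subspaces of
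$\R^{2n}$. Equivalently, we apply a Haar-random Gaussian unitary and keep the
first $k$ modes. The function $k\mapsto\E S(\rho_E)$ is the Page curve of
$\rho$. We ask how low this curve can lie.

Two cases are well understood. A Haar-random pure state has nearly maximal
entropy, as found by Page \cite{Page}. For pure Gaussian states the leading
term is $n\,\mathsf s(k/n)$, where
\begin{equation}\label{eq:curve}
 \mathsf s(f):=(\log2-1)f-(1-f)\log(1-f),\qquad 0\le f\le\tfrac12.
\end{equation}
The underlying spectral law was identified by Liu, Chen and Balents
\cite{LCB}, and the expression \eqref{eq:curve} by {\L}yd\.zba, Rigol and
Vidmar \cite{LRV}. Bianchi, Hackl and Kieburg \cite{BHK} computed the Gaussian
average exactly. These works reduce the entropy to the spectrum of a covariance
matrix. For a non-Gaussian state, the covariance matrix gives only an upper
bound on the entropy.

There is evidence that interactions raise the curve. The numerical results of
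\cite{LCB} place the ground state of the quartic Sachdev--Ye--Kitaev (SYK)
model well above that of the quadratic model; see also \cite{HuangGu}. A
similar effect is seen when non-Gaussian gates are inserted in a matchgate
circuit \cite{Doped}. The rigorous result closest to ours is due to Nanda and
Wang \cite[Appendix~D]{NandaWang}. By applying a random Gaussian unitary to a
fixed vector, they prove a volume law for the R\'enyi entropies of all
eigenstates of the quartic SYK model. To our knowledge, the optimal
coefficient for the von Neumann entropy of a general state has not been
determined at any fixed fraction. Gaussian optimality cannot be taken for
granted here: it fails, for example, for the fermionic entanglement of
formation \cite{Adesso}.

\begin{theorem}\label{thm:main}
There is a sequence $\varepsilon_n\to0$ such that, for every state $\rho$ of
$n$ modes and every $k\le n/2$,
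\begin{equation}\label{eq:main}
 \E S(\rho_E)\ge n\,\mathsf s(k/n)-\varepsilon_n n.
\end{equation}
\end{theorem}

Together with the Gaussian computation, this determines the minimum.

\begin{theorem}\label{thm:sharp}
If $n\to\infty$ and $k/n\to f\in[0,1]$, then
\[
 \frac1n\min_\rho\E S(\rho_E)\longrightarrow
 \mathsf s\bigl(\min\{f,1-f\}\bigr).
\]
Pure Gaussian states attain this limit.
\end{theorem}

\begin{remark}[Invariant random Hamiltonians]
If $\rho$ is random and its law is invariant under $SO(2n)$, then
\eqref{eq:main} holds for every fixed subsystem, with the expectation taken
over $\rho$. This applies to the Majorana SYK model of any even degree with
Gaussian couplings, and to sums of independent such models. One may take a
uniformly random unit vector in the eigenspace of the $j$th eigenvalue in a
given parity sector. Hence, at every energy, each of these models has to
leading order at least the expected entanglement of the quadratic model.
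\end{remark}

\begin{corollary}\label{cor:typical}
For every state $\rho$, every $1\le k\le n/2$, and every $\delta>0$,
\[
 \Pp\bigl\{S(\rho_E)\le n(\mathsf s(k/n)-\varepsilon_n-\delta)\bigr\}
 \le e^{-4\delta^2n}.
\]
\end{corollary}

\begin{proof}
Reveal a random orthonormal basis of $E$ one vector at a time. Two values of
the next vector are exchanged by a reflection fixing the previous ones. Use
this reflection to couple the remaining vectors. The two resulting subspaces
share a hyperplane, so their entropies differ by at most $\log2$, by
Lemma~\ref{lem:increments}. The Azuma--Hoeffding inequality bounds the
probability of a downward deviation $\delta n$ by
$\exp(-\delta^2n^2/(k\log^22))\le e^{-4\delta^2n}$.
\end{proof}

Here is the plan of the proof. Let $d(p)$ be the maximum of $\E D(\rho_E)$
over all states, where $\dim E=p$ may now be odd. We show that, for most $p$,
\[
 d(p)-d(p-1)\le-\tfrac12\log(1-f)+o(1),\qquad f=p/(2n).
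\]
The function $d$ is convex with bounded slope, so its second differences are
usually small. At such a $p$, a few additional Majorana operators are almost
conditionally independent, in an optimal state, given a random subsystem. We
deduce that the operators through which they couple to the subsystem almost
anticommute. Rotation invariance then gives Wick's formula with a random
two-point function, which we encode by a function $g:(0,1)\to[0,1]$.

Next we compare the optimal state with the state obtained by measuring one
random mode. In the limit, the measurement increases $\E D(\rho_E)$ by at least
the average of
\[
 \frac12\int_0^1\bigl(g-(1-f)\mu^2g^2-f\bigr)^2\dd\mu,\qquad g=g(\mu).
\]
Optimality forces this square to vanish. This determines $g$ and the increment.

Several ingredients have well-known precedents. The comparison of cavity
increments follows the scheme of Aizenman, Sims and Starr \cite{ASS}. The
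factorization step is an approximate, dimension-free relative of the structure
theorem for quantum Markov chains \cite{HJPW}, and uses the resolvent approach
to equality in data processing \cite{Petz,CV}. The Wick step is a fermionic
counterpart of Freedman's theorem on rotation-invariant sequences
\cite{Freedman}, with a de Finetti argument as in \cite{Stormer}.

\begin{remark}\label{rem:limits}
The proof uses compactness and gives no rate for $\varepsilon_n$. It does not
show that Gaussian states are exact minimizers at finite $n$, and it does not
compute the entropy of an interacting SYK model. We do not treat the average
over number-conserving rotations.
\end{remark}

Section~\ref{sec:basic} contains two entropy formulas, and
Section~\ref{sec:sharp} deduces Theorem~\ref{thm:sharp} from
Theorem~\ref{thm:main}. Section~\ref{sec:tools} introduces cavity systems.
Section~\ref{sec:optimal} extracts the consequences of optimality,
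Section~\ref{sec:structure} establishes the Gaussian structure, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Three determinants and
one integral are evaluated in the appendix.

\section{Two entropy formulas}\label{sec:basic}

For positive elements, not necessarily normalized, put
\[
 D(\alpha\|\sigma):=\tau(\alpha\log\alpha-\alpha\log\sigma-\alpha+\sigma).
\]
We abbreviate $E\oplus\R v$ to $E+v$. For a unit vector $v\perp E$, set
\[
 I(v|E):=D(\rho_{E+v})-D(\rho_E)=D(\rho_{E+v}\|\rho_E).
\]
With $N=2n$ and $E$ uniform of dimension $p$ in $\R^N$, define
\[
 d_\rho(p):=\E D(\rho_E),\qquad d(p):=\max_\rho d_\rho(p).
\]

\begin{lemma}\label{lem:increments}
If $E\subset E'$ and $v\perp E'$, then
\[
 0\le\rho_{E+v}\le2\rho_E,\qquad 0\le I(v|E)\le I(v|E')\le\log2.
\]
The functions $d_\rho$ and $d$ are convex, vanish at zero, and have increments
in $[0,\log2]$.
\end{lemma}

\begin{proof}
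The state $\rho_E$ is the average of $\rho_{E+v}$ and its image under the
automorphism induced by $v\mapsto-v$. This gives the operator inequality, and
the bound $\log2$ follows from operator monotonicity of the logarithm. The
conditional expectation onto $\cC(E+v)$ maps $(\rho_{E'+v},\rho_{E'})$ to
$(\rho_{E+v},\rho_E)$. Relative entropy does not increase under such a map
\cite{Lindblad}, so $I(v|E)\le I(v|E')$. Averaging gives the assertions for
$d_\rho$, and they are preserved by a maximum.
\end{proof}

A state is \emph{Gaussian} if it equals
$\prod_l(1+i\lambda_l\gamma(v_{2l-1})\gamma(v_{2l}))$ for orthonormal vectors
$v_a$ and numbers $|\lambda_l|\le1$. Equivalently, its moments obey Wick's
formula. Its covariance is the real antisymmetric matrix with entries
$\Gamma_{ab}=\tau(\rho\,i\gamma_a\gamma_b)$, $a\ne b$, in an orthonormal basis.
Gaussian states are preserved by taking marginals, by products over orthogonal
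subspaces, and by conditioning on a measurement of $i\gamma_a\gamma_b$; see
\cite{Bravyi}.

\begin{lemma}\label{lem:gaussian}
A Gaussian state with covariance $\Gamma$ satisfies
\[
 D(\rho)=-\frac12\int_0^1\log\det(1+i\mu\Gamma)\,\frac{\mathrm d\mu}{\mu^2}.
\]
\end{lemma}

\begin{proof}
The determinant is $\prod_l(1-\mu^2\lambda_l^2)$. For one factor, both sides
equal $\sum_{j\ge1}\lambda_l^{2j}/(2j(2j-1))$. Both sides are additive in $l$.
\end{proof}

\section{The matching upper bound}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, given Theorem~\ref{thm:main}]
The main result of \cite{BHK} states that, for a pure Gaussian state and
$k\le n/2$,
\begin{align*}
 \E S(\rho_E)={}&(n-\tfrac12)\Psi(2n)+(\tfrac12+k-n)\Psi(2n-2k)\\
 &+(\tfrac14-k)\Psi(n)-\tfrac14\Psi(n-k)-k,
\end{align*}
where $\Psi$ is the digamma function. Since $\Psi(x)=\log x+O(1/x)$, this is
$n\,\mathsf s(k/n)+O(1)$, uniformly in $k$. It matches \eqref{eq:main}.

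Every state is a mixture of pure states of definite parity. By concavity of
$S$, the minimum may be restricted to these. They satisfy
$S(\rho_E)=S(\rho_{E^\perp})$, so the minimum is unchanged by $k\mapsto n-k$.
\end{proof}

\section{Cavity systems and estimates used below}\label{sec:tools}

No constant in this section depends on the dimension. We write $\|X\|$ for the
operator norm, and $\|X\|_1$, $\|X\|_2$ for the Schatten norms defined by
$\tau$. For random $X$, operator norm bounds are almost sure bounds.

\subsection{Notation}

A \emph{cavity system} is a random invertible state $\rho$ on
$\cC(A\oplus\R^q)$, where $q\ge4$. Let $e_j$ be the standard basis of $\R^q$,
and put
\[
 \gamma_j:=\gamma(e_j),\qquad A_j:=A+e_1+\dots+e_j,\qquad
 \sigma:=\rho_A,\qquad \rho_j:=\rho_{A_j}.
\]
Since $\sigma$ is even, it commutes with each $\gamma_j$. Define $B_j$, $c_j$
and $b_j$ by
\begin{equation}\label{eq:fields}
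 \rho_j=\sigma^{1/2}B_j\sigma^{1/2},\qquad
 \rho_{A+e_j}=\sigma^{1/2}(1+c_j)\sigma^{1/2},\qquad c_j=i\gamma_jb_j.
\end{equation}
Each $b_j$ is an odd self-adjoint element of $\cC(A)$. By
Lemma~\ref{lem:increments}, $\|b_j\|\le1$ and $0\le B_j\le2^j$.

A sequence of cavity systems is \emph{asymptotically Markov} if
\begin{equation}\label{eq:markov}
 \E\bigl[I(e_j|A_{j-1})-I(e_j|A)\bigr]\longrightarrow0,\qquad j=2,3,4.
\end{equation}
The index of the sequence will be suppressed.

We need two entropies. For $f_1,f_2\in[0,1]$, let
\begin{equation}\label{eq:probe}
 u_i:=\sqrt{f_i}\,e_i+\sqrt{1-f_i}\,e_{i+2}\quad(i=1,2),\qquad
 E:=A+u_1+u_2.
\end{equation}
Set $P_\pm:=(1\pm i\gamma_1\gamma_2)/2$ and $\Phi_\pm(X):=2(P_\pm XP_\pm)_E$.
Then define
\begin{equation}\label{eq:IJ}
 I:=D(\rho_1\|\sigma),\qquad
 J_{f_1,f_2}:=\frac12\sum_\pm D\bigl(\Phi_\pm(\rho)\,\|\,\sigma\bigr),\qquad
 J_f:=J_{f,f}.
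\end{equation}
The maps $\Phi_\pm$ commute with left and right multiplication by $\cC(A)$.
They have norm at most two for $\|\cdot\|$ and for $\|\cdot\|_1$. Moreover,
\[
 \Phi_\pm(\rho)=\Phi_\pm(\rho_4)=\sigma^{1/2}\Phi_\pm(B_4)\sigma^{1/2}.
\]

\subsection{Frequency cutoffs}

Work in a faithful matrix representation in which $\tau$ is the normalized
matrix trace and $\sigma$ is diagonal, with eigenvalues $x_a$. For a function
$F$ of a real variable $\omega$, define $X[F]$ by
\[
 X[F]_{ab}:=F\bigl(\log(x_a/x_b)\bigr)X_{ab}.
\]
Thus $X[e^{z\omega}]=\sigma^zX\sigma^{-z}$. If
$F(\omega)=\int e^{it\omega}\check F(t)\dd t$ and
$\|F\|_W:=\int|\check F|<\infty$, then
\[
 X[F]=\int\check F(t)\,\sigma^{it}X\sigma^{-it}\dd t,\qquad
 \|X[F]\|\le\|F\|_W\|X\|.
\]
We say that $Y$ has \emph{bandwidth} $\Omega$ if $Y_{ab}=0$ whenever
$|\log(x_a/x_b)|>\Omega$. Bandwidths add under multiplication. A smooth
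truncation of $e^{\pm\omega/2}$ shows that such a $Y$ satisfies
$\|\sigma^{\pm1/2}Y\sigma^{\mp1/2}\|\le C_\Omega\|Y\|$.

Put
\[
 \varphi(X):=\E\,\tau(\sigma X),\qquad
 |X|_\sigma:=\E\|\sigma^{1/2}X\sigma^{1/2}\|_1.
\]
The norm $|\cdot|_\sigma$ is invariant under conjugation by $\sigma^{it}$.
For $Y$ of bandwidth $\Omega$ we have
\begin{equation}\label{eq:weak}
 |\varphi(X)|\le|X|_\sigma\le\|X\|,\qquad
 |XY|_\sigma,\ |YX|_\sigma\le C_\Omega\|Y\|\,|X|_\sigma.
\end{equation}

\subsection{The Hessian of the entropy}

For $\alpha>0$ and $0<\beta<1$, let
\begin{align}
 \|Y\|_{\alpha,\beta}^2&:=\beta\,\tau(Y^*\alpha Y)+(1-\beta)\,\tau(Y^*Y\alpha),\notag\\
 Q_{\alpha,\beta}(Z)&:=\max_Y\bigl\{2\operatorname{Re}\tau(Y^*Z)
 -\|Y\|_{\alpha,\beta}^2\bigr\},\label{eq:variational}
\end{align}
and $Q_\alpha:=\int_0^1Q_{\alpha,\beta}\dd\beta$. The maximizer solves
$\beta\alpha Y+(1-\beta)Y\alpha=Z$. By \eqref{eq:variational}, $Q_\alpha$ is
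decreasing in $\alpha$ and homogeneous of degree $-1$. In an eigenbasis of
$\alpha$, the weight of $|Z_{ab}|^2$ in $Q_\alpha(Z)$ is the reciprocal of the
logarithmic mean of the two eigenvalues. So $Q_\alpha$ is the Hessian of
$\tau(\alpha\log\alpha)$, and Taylor's formula reads
\begin{equation}\label{eq:taylor}
 D(\alpha+\theta Z\|\alpha)=\int_0^\theta(\theta-t)\,Q_{\alpha+tZ}(Z)\dd t
 \qquad(\alpha+Z\ge0,\ 0\le\theta\le1).
\end{equation}
Let $\tau(\alpha)=1$, $Z=\alpha^{1/2}X\alpha^{1/2}$, and
$\phi_r=\alpha(\alpha+r)^{-1}$. Since the logarithmic mean dominates the
geometric mean,
\begin{equation}\label{eq:hessian}
 Q_\alpha(Z)=\int_0^\infty\|\phi_r^{1/2}X\phi_r^{1/2}\|_2^2\dd r
 \le\tau(X^*Z)\le\|X\|\,\|Z\|_1\le\|X\|^2.
\end{equation}

\subsection{Polynomial approximation of the entropy}

Now take $\alpha=\sigma$ in $\phi_r$. For $m\ge2$, define the cyclically
symmetric form
\[
 M_m(X_1,\dots,X_m):=\int_0^\infty\tau(\phi_rX_1\phi_rX_2\cdots\phi_rX_m)\dd r.
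\]

\begin{lemma}\label{lem:polynomial}
The following hold for every invertible state $\sigma$.

\textup{(a)} One has
\[
 |M_m(X_1,\dots,X_m)|\le
 \bigl(\|X_1\|\,\|\sigma^{1/2}X_1\sigma^{1/2}\|_1\bigr)^{1/2}
 \prod_{j\ge2}\|X_j\|.
\]

\textup{(b)} There is a Schwartz function $K_{m,\Omega}$ on $\R^{m-1}$,
independent of $\sigma$, such that, for $X_j$ of bandwidth $\Omega$,
\[
 M_m(X_1,\dots,X_m)=\int K_{m,\Omega}(t)\,
 \tau\bigl(\sigma X_1[e^{it_1\omega}]\cdots X_{m-1}[e^{it_{m-1}\omega}]X_m\bigr)\dd t.
\]

\textup{(c)} For $L\ge1$ and $\varepsilon>0$ there are finitely many numbers
$a_2,a_3,\dots$, depending only on $L$ and $\varepsilon$, such that
\[
 \Bigl|D\bigl(\sigma^{1/2}(1+X)\sigma^{1/2}\,\|\,\sigma\bigr)
 -\sum_ma_mM_m(X,\dots,X)\Bigr|\le\varepsilon
 \qquad(-1\le X\le L).
\]
\end{lemma}

\begin{proof}
For (a), write the integrand as the trace of
$\prod_j\phi_r^{1/2}X_j\phi_r^{1/2}$. Estimate the first two factors in
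$\|\cdot\|_2$ and the others in operator norm. Then apply Cauchy--Schwarz in
$r$ and \eqref{eq:hessian}.

For (b), expand the trace in an eigenbasis of $\sigma$. The weight of the cycle
$(a_1,\dots,a_m)$ is $\int_0^\infty\prod_jx_{a_j}/(x_{a_j}+r)\dd r$. By
homogeneity, it is $x_{a_1}$ times a fixed smooth function of the $m-1$
numbers $\log(x_{a_j}/x_{a_{j+1}})$. Truncate this function smoothly outside
$[-\Omega,\Omega]^{m-1}$ and use Fourier inversion.

For (c), put $Z=\sigma^{1/2}X\sigma^{1/2}$. Since $\sigma+tZ\ge(1-t)\sigma$,
we have $Q_{\sigma+tZ}(Z)\le L^2/(1-t)$. By \eqref{eq:taylor},
\[
 0\le D(\sigma+Z\|\sigma)-D(\sigma+\theta Z\|\sigma)
 \le L^2(1-\theta)\Bigl(1+\log\frac1{1-\theta}\Bigr).
\]
Fix $\theta<1$ so that this is at most $\varepsilon/2$. With
$\Theta(x)=x-\log(1+x)$, direct integration in $r$ and multiplicativity of
the determinant give
\begin{align*}
 D(\sigma+\theta Z\|\sigma)
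 &=\int_0^\infty\tau\bigl(\theta Z(\sigma+r)^{-1}-\log(\sigma+\theta Z+r)
 +\log(\sigma+r)\bigr)\dd r\\
 &=\int_0^\infty\tau\,\Theta\bigl(\theta\phi_r^{1/2}X\phi_r^{1/2}\bigr)\dd r.
\end{align*}
The argument of $\Theta$ has spectrum in $[-\theta,L]$. Approximate the
continuous function $\Theta(x)/x^2$ on this interval by a polynomial, within
$\varepsilon/(2L^2)$. By \eqref{eq:hessian}, the resulting error is at most
$\varepsilon/2$.
\end{proof}

\section{The cavity system of an optimal state}\label{sec:optimal}

\begin{proposition}\label{prop:optimal}
Let $N\to\infty$ and $p/N\to f\in(0,1/2)$, and suppose that
\begin{equation}\label{eq:flat}
 d(p+2)-2d(p)+d(p-2)\longrightarrow0.
\end{equation}
There is an asymptotically Markov sequence of cavity systems, with
$q=N-p+2$ and with laws invariant under $O(q)$, such that
\begin{equation}\label{eq:optimal}
 d(p)-d(p-1)\le\E I+o(1),\qquad \E J_f\le2\,\E I+o(1).
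\end{equation}
\end{proposition}

\begin{proof}
By continuity, there is an invertible state $\rho$ on $\cC(\R^N)$ with
$d_\rho(p)\ge d(p)-1/N$. Choose a uniformly random orthonormal basis of $\R^N$.
Let $A$ be the span of its first $p-2$ vectors, and call the remaining vectors
$e_1,\dots,e_q$. Expressed in this basis, $\rho$ is a cavity system with
$O(q)$-invariant law.

For $j=1,\dots,4$, put
\[
 \iota_j:=\E I(e_j|A_{j-1})=d_\rho(p-2+j)-d_\rho(p-3+j).
\]
These numbers are nondecreasing, and $\E I(e_j|A)=\E I=\iota_1$. Hence
\[
 \iota_4-\iota_1\le\iota_3+\iota_4-\iota_1-\iota_2
 =d_\rho(p+2)-2d_\rho(p)+d_\rho(p-2).
\]
Since $d_\rho\le d$, the last expression exceeds the one in \eqref{eq:flat} by
at most $2/N$. This proves \eqref{eq:markov}. Also
$d(p)-d(p-1)\le\iota_2+1/N$, which gives the first part of \eqref{eq:optimal}.

For the second part, consider independent uniform subspaces $W$ and $E$ of
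dimensions $2$ and $p$. Let $f_1,f_2$ be the squared cosines of their principal
angles. They are the eigenvalues of a $2\times2$ corner of a random rank-$p$
projection. This corner has mean $p/N$ times the identity and entries of
variance $O(1/N)$, so $f_1,f_2\to f$ in probability.

The $O(N)$-orbit of $(W,E)$ is determined by $(f_1,f_2)$. We may therefore
realize the pair as follows: sample $(f_1,f_2)$ independently of the random
basis, let $W=\Span(e_1,e_2)$, and define $E$ by \eqref{eq:probe}.

Measure $i\gamma_1\gamma_2$. The outcomes have probabilities
$\pi_\pm=(1\pm\Gamma_{12})/2$, where
$\Gamma_{12}=\tau(\rho\,i\gamma_1\gamma_2)$, and leave the states
$\rho^\pm=P_\pm\rho P_\pm/\pi_\pm$. Up to the labelling of the outcomes, these
data depend only on $W$. As $E$ is independent of $W$, the definition of $d(p)$
gives
\[
 \E\sum_\pm\pi_\pm D(\rho^\pm_E)\le d(p).
\]
We have $\Phi_\pm(\rho)=2\pi_\pm\rho^\pm_E$, and $P_\pm$ commutes with
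$\log\sigma$. Therefore
\[
 J_{f_1,f_2}=\sum_\pm\pi_\pm D(\rho_E^\pm)-D(\sigma)+\sum_\pm\pi_\pm\log(2\pi_\pm).
\]
The last sum is at most $\Gamma_{12}^2$. The covariance matrix of any state
has operator norm at most one, so $\E\Gamma_{12}^2\le1/(N-1)$. Thus
\[
 \E J_{f_1,f_2}\le d(p)-d_\rho(p-2)+\frac1{N-1}\le\iota_1+\iota_2+\frac3N.
\]

It remains to replace $f_1,f_2$ by $f$. Write
$B_4=\sum_{T\subset\{1,2,3,4\}}\gamma_TB^T$, where $\gamma_T$ is an ordered
product, $B^T\in\cC(A)$, and $\|B^T\|\le16$. Then
$\Phi_\pm(B_4)=\sum_T\Phi_\pm(\gamma_T)B^T$ is norm continuous in $(f_1,f_2)$,
with a universal modulus of continuity. By Lemma~\ref{lem:polynomial}(a),(c),
$J_{f_1,f_2}$ is uniformly bounded and also has a universal modulus of
continuity. Hence $\E J_{f_1,f_2}-\E J_f\to0$.
\end{proof}

\section{Gaussian structure of the cavity}\label{sec:structure}

\subsection{Factorization}

\begin{lemma}\label{lem:factor}
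In an asymptotically Markov sequence, for $1\le j\le4$ and
$F\in C_c^\infty(\R)$,
\begin{gather}
 \bigl|B_{j-1}\,c_j[F]-c_j[F]\,B_{j-1}\bigr|_\sigma\longrightarrow0,
 \label{eq:commute}\\
 \limsup\bigl|B_j-(1+c_j[F])B_{j-1}\bigr|_\sigma
 \le\|(1-F)\sech(\omega/2)\|_W.\label{eq:factor}
\end{gather}
\end{lemma}

\begin{proof}
Write $\alpha=\rho_{j-1}$, $Z=\rho_j-\alpha$, $c=c_j$, $B=B_{j-1}$, and
$Z_0=\sigma^{1/2}c\,\sigma^{1/2}$. The conditional expectation onto
$\cC(A+e_j)$ maps $(\alpha,Z)$ to $(\sigma,Z_0)$. Put
$\delta=I(e_j|A_{j-1})-I(e_j|A)$. Then $\E\delta\to0$; for $j=1$, $\delta=0$.

\emph{Step 1: from entropies to Hessians.} Restricting $Y$ to $\cC(A+e_j)$ in
\eqref{eq:variational} shows that
\[
 \Delta(t):=Q_{\alpha+tZ}(Z)-Q_{\sigma+tZ_0}(Z_0)\ge0.
\]
By \eqref{eq:taylor}, $\delta=\int_0^1(1-t)\Delta(t)\dd t$. We have
$\pm Z\le\alpha$ and $\pm Z_0\le\sigma$. By \eqref{eq:hessian}, both Hessians
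are at most one at $t=0$. Monotonicity and homogeneity give, for $t\le1/3$,
\[
 \Delta(t)\ge\frac{Q_\alpha(Z)}{1+t}-\frac{Q_\sigma(Z_0)}{1-t}\ge\Delta(0)-3t.
\]
Integration over $[0,\Delta(0)/3]$ yields $\Delta(0)\le3\sqrt\delta$.

\emph{Step 2: comparison of maximizers.} Let $Y_\beta$ and $Y'_\beta$ be the
maximizers in \eqref{eq:variational} for $(\sigma,Z_0)$ and $(\alpha,Z)$,
respectively. Since $Y_\beta\in\cC(A+e_j)$, completing the square gives
\[
 Q_{\alpha,\beta}(Z)-Q_{\sigma,\beta}(Z_0)=\|U_\beta\|_{\alpha,\beta}^2,
 \qquad U_\beta:=Y'_\beta-Y_\beta.
\]
By Cauchy--Schwarz and $\tau(\alpha)=1$,
\[
 \|Z-\beta\alpha Y_\beta-(1-\beta)Y_\beta\alpha\|_1
 =\|\beta\alpha U_\beta+(1-\beta)U_\beta\alpha\|_1\le\|U_\beta\|_{\alpha,\beta}.
\]
Let $h(\omega)=(1+e^{-\omega})^{-1}$, $h_z(\omega)=h(\omega+z)$, and
$z=\log(\beta/(1-\beta))$. The entries of $Y_\beta$ are
$\sqrt{x_ax_b}\,c_{ab}/(\beta x_a+(1-\beta)x_b)$, so
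\[
 \beta\,\sigma^{1/2}Y_\beta\sigma^{-1/2}=c[h_z],\qquad
 (1-\beta)\,\sigma^{-1/2}Y_\beta\sigma^{1/2}=c[1-h_z].
\]
The operator just estimated is therefore $\sigma^{1/2}R_z\sigma^{1/2}$, where
\[
 R_z:=B_j-B-B\,c[h_z]-c[1-h_z]\,B.
\]
By Step~1, $\int_0^1\|U_\beta\|^2_{\alpha,\beta}\dd\beta\le3\sqrt\delta$. Hence
\begin{equation}\label{eq:R}
 \int_{-T}^T|R_z|_\sigma\dd z\longrightarrow0\qquad\text{for every }T>0.
\end{equation}

\emph{Step 3: the commutator.} For $\eta\in C_c^\infty(\R)$, put
$H_\eta(\omega)=\int\eta(z)h'(\omega+z)\dd z$. Then
\[
 \int\eta'(z)R_z\dd z=B\,c[H_\eta]-c[H_\eta]\,B,
\]
so \eqref{eq:commute} holds with $H_\eta$ in place of $F$. We have
\[
 \check H_\eta(t)=\frac{t}{2\sinh\pi t}\int\eta(z)e^{itz}\dd z.
\]
If a bounded function $\psi$ annihilates all these functions, then the
integrable function $\psi(t)t/\sinh\pi t$ has zero Fourier transform, and so
$\psi=0$. Thus the $\check H_\eta$ are dense in $L^1(\R)$. The left side of
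\eqref{eq:commute} is at most $16\|F\|_W$. It follows that \eqref{eq:commute}
holds whenever $\|F\|_W<\infty$.

\emph{Step 4: the product.} The difference $R_0-R_z$ is the commutator of $B$
with $c[h_z-h]$, and $\|h_z-h\|_W$ is bounded for $0\le z\le1$. Average over
this interval. Step~3, dominated convergence and \eqref{eq:R} give
$|R_0|_\sigma\to0$. Now
\begin{align*}
 B_j-(1+c[F])B={}&R_0+\bigl(B\,c[Fh]-c[Fh]\,B\bigr)\\
 &+B\,c[(1-F)h]+c[(1-F)(1-h)]\,B.
\end{align*}
The terms on the first line tend to zero in $|\cdot|_\sigma$. Multiplied on
both sides by $\sigma^{1/2}$, the second line becomes
$\alpha\,c[G]+c[G]\,\alpha$ with $G=\frac12(1-F)\sech(\omega/2)$. Its trace
norm is at most $2\|G\|_W$, which proves \eqref{eq:factor}.
\end{proof}

Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$ and $\check\chi\ge0$, and let
$\chi_\Omega(\omega)=\chi(\omega/\Omega)$. Then $\|\chi_\Omega\|_W=1$. The
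functions $\check\chi_\Omega$ form an approximate identity in $L^1$, so the
right side of \eqref{eq:factor} tends to zero for $F=\chi_\Omega$ as
$\Omega\to\infty$.

By the \emph{moments} of a cavity system we mean the numbers
\begin{equation}\label{eq:moments}
 \varphi\bigl(b_{j_1}[F_1]\cdots b_{j_m}[F_m]\bigr),\qquad F_a\in C_c^\infty(\R).
\end{equation}
Test functions may be complex valued.

\begin{proposition}\label{prop:comparison}
Suppose that two asymptotically Markov sequences have the same limiting
moments for indices $j_a\le4$. Then the difference of their values of $\E I$
tends to zero, and so does the difference of their values of $\E J_f$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:polynomial}(c), it suffices to compare
$\E M_m(X,\dots,X)$ for fixed $m$, where $X=B_1-1$ or $X=\Phi_\pm(B_4)-1$.

Given $\varepsilon>0$, choose $\Omega_4,\Omega_3,\Omega_2,\Omega_1$ in this
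order, each large in terms of $\varepsilon$ and the earlier ones. By
\eqref{eq:factor} and \eqref{eq:weak}, the product
\[
 \widetilde B:=(1+c_4[\chi_{\Omega_4}])\cdots(1+c_1[\chi_{\Omega_1}])
\]
satisfies $\limsup|B_4-\widetilde B|_\sigma\le\varepsilon$. Likewise
$\limsup|B_1-1-c_1[\chi_{\Omega_1}]|_\sigma\le\varepsilon$. The same choices
work for both sequences, and $\|\widetilde B\|\le16$. Let $\widetilde X$ be
obtained from $X$ by these replacements. Lemma~\ref{lem:polynomial}(a), used
in one argument at a time, gives
\[
 \limsup\bigl|\E M_m(X,\dots,X)-\E M_m(\widetilde X,\dots,\widetilde X)\bigr|
 \le C_m\sqrt\varepsilon.
\]

The element $\widetilde X$ is a fixed polynomial in the $\gamma_j$ and
$b_j[\chi_{\Omega_j}]$, and has fixed bandwidth. Apply
Lemma~\ref{lem:polynomial}(b). Conjugation by $\sigma^{it}$ fixes each
$\gamma_j$, and $\varphi(\gamma_TY)=0$ if $T\ne\varnothing$ and $Y\in\cC(A)$.
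The expected integrand is therefore a fixed linear combination of moments
\eqref{eq:moments}, with test functions $e^{it\omega}\chi_{\Omega_j}$. These
moments are bounded by one. By dominated convergence,
$\E M_m(\widetilde X,\dots,\widetilde X)$ has the same limit along both
sequences. Let $\varepsilon\to0$.
\end{proof}

\subsection{Wick's formula}

Let $\cM$ be the set of positive measures $\nu$ on $\R$ of mass at most one
for which $e^{-\omega/2}\nu(\mathrm d\omega)$ is symmetric. It is compact and
metrizable in the vague topology. For $\nu\in\cM$, put
\[
 C_\nu(F,G):=\int F(\omega)G(-\omega)\dd\nu(\omega).
\]
The sign $\sgn\pi$ of a pairing $\pi$ is the parity of its number of crossings.

\begin{proposition}\label{prop:wick}
Consider an asymptotically Markov sequence with $q\to\infty$ and
$O(q)$-invariant laws. There are a subsequence and a probability measure $\Pi$
on $\cM$ such that every moment \eqref{eq:moments} converges to
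\begin{equation}\label{eq:wick}
 \int_{\cM}\sum_\pi\sgn\pi\prod_{\{a<a'\}\in\pi}
 \delta_{j_aj_{a'}}C_\nu(F_a,F_{a'})\dd\Pi(\nu).
\end{equation}
The sum runs over the pairings of $\{1,\dots,m\}$.
\end{proposition}

\begin{proof}
The moments are bounded by $\prod_a\|F_a\|_W$. Since $L^1(\R)$ is separable,
they all converge along some subsequence.

\emph{Step 1: anticommutation.} For $j=2$, the commutator in
\eqref{eq:commute} equals $\gamma_1\gamma_2\{b_1,b_2[F]\}$, where braces denote
the anticommutator. Moreover,
\[
 \{b_1[G],b_2[F]\}=\int\check G(t)\,\sigma^{it}
 \{b_1,b_2[e^{-it\omega}F]\}\sigma^{-it}\dd t.
\]
Dominated convergence and permutation invariance give
$|\{b_j[G],b_l[F]\}|_\sigma\to0$ for all $j\ne l$. By \eqref{eq:weak},
exchanging two adjacent letters with different indices changes only the sign
of a limiting moment.

\emph{Step 2: pairings.} Under $O(q)$, the element $\sigma$ is fixed and
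$(b_1,\dots,b_q)$ transforms as a vector. For fixed test functions,
\eqref{eq:moments} is thus an $O(q)$-invariant tensor in $j_1,\dots,j_m$. By
the first fundamental theorem for the orthogonal group \cite{Weyl}, every such
tensor has the form $\sum_\pi t_\pi\prod_{\{a,a'\}\in\pi}\delta_{j_aj_{a'}}$.
For $q\ge m$, the coefficient $t_\pi$ is the entry in which the pairs of $\pi$
carry distinct indices. Define
\begin{equation}\label{eq:Lambda}
 \Lambda\Bigl(\prod_{l=1}^s\xi(F_l,G_l)\Bigr)
 :=\lim\varphi\bigl(b_1[F_1]b_1[G_1]\cdots b_s[F_s]b_s[G_s]\bigr),
\end{equation}
where the $\xi(F,G)$ are commuting symbols, bilinear in $F$ and $G$. Step~1
and permutation invariance show that $\Lambda$ is a well-defined linear
functional on the unital algebra of polynomials in these symbols. Step~1 also
gives
\[
 \lim t_\pi=\sgn\pi\cdot\Lambda\Bigl(\prod_{\{a<a'\}\in\pi}\xi(F_a,F_{a'})\Bigr).
\]

\emph{Step 3: a random two-point function.} Put
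$F^\sharp(\omega)=\overline{F(-\omega)}$, so that $b_j[F]^*=b_j[F^\sharp]$.
Define $\xi(F,G)^*=\xi(G^\sharp,F^\sharp)$. One can evaluate $\Lambda$ by
substituting
\[
 \frac1r\sum_{j=1}^rb_j[F]\,b_j[G]
\]
for $\xi(F,G)$, in any order of the factors, applying $\lim\varphi$, and then
letting $r\to\infty$. Indeed, terms with a repeated index contribute $O(1/r)$.
These averages respect the involution, have norm at most $\|F\|_W\|G\|_W$, and
are positive when $G=F^\sharp$. Hence, for every polynomial $P$ and
$\xi=\xi(F,G)$,
\begin{gather*}
 \Lambda(P^*P)\ge0,\qquad\Lambda\bigl(P^*\xi(F,F^\sharp)P\bigr)\ge0,\\
 \Lambda(P^*\xi^*\xi P)\le\|F\|_W^2\|G\|_W^2\,\Lambda(P^*P).
\end{gather*}
Cyclicity of the trace gives $\varphi(XY)=\varphi(Y[e^{-\omega}]X)$. Use this
to move the last letter in \eqref{eq:Lambda} to the front. Then use Step~1 to
move it past the $2s-2$ letters with other indices. We obtain
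\[
 \Lambda\bigl(P\,\xi(F,G)\bigr)=\Lambda\bigl(P\,\xi(e^{-\omega}G,F)\bigr).
\]

In the GNS representation of $\Lambda$, the symbols therefore act as bounded
operators and generate a commutative $C^*$-algebra. By the Gelfand and Riesz
theorems, $\Lambda$ is an average of its characters. Each character defines a
bilinear form $C$ with
\begin{equation}\label{eq:form}
 |C(F,G)|\le\|F\|_W\|G\|_W,\quad C(F,F^\sharp)\ge0,\quad
 C(F,G)=C(e^{-\omega}G,F).
\end{equation}

\emph{Step 4: the spectral measure.} It remains to show that \eqref{eq:form}
implies $C=C_\nu$ for some $\nu\in\cM$. Write
$\widetilde H(\omega)=H(-\omega)$. Two applications of the last identity in
\eqref{eq:form} give $C(e^\omega F,G)=C(F,e^{-\omega}G)$. Polynomials in
$e^\omega$ are $C^1$-dense on compact intervals, and the $C^1$ norm controls
$\|\cdot\|_W$ on functions with a fixed compact support. Hence
$C(HF,G)=C(F,\widetilde HG)$ for every smooth $H$.

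Consequently $C(F,G)=\ell(F\widetilde G)$, where $\ell(H):=C(H,\zeta)$ for any
test function $\zeta$ equal to one on the support of $\widetilde H$. The
functional $\ell$ is nonnegative on each $|F|^2$. If $H\ge0$ and a real test
function $\zeta$ equals one on its support, then $H+\varepsilon\zeta^2$ is the
square of $\zeta\sqrt{H+\varepsilon}$. Thus $\ell$ is positive and is given by
a Radon measure $\nu$. Since $\ell(|\chi_\Omega|^2)\le1$, Fatou's lemma gives
$\nu(\R)\le1$. Finally, $\ell(H)=\ell(e^{-\omega}\widetilde H)$ is the
required symmetry. The measure $\nu$ depends continuously on the character,
and we let $\Pi$ be its law.
\end{proof}

\section{Proof of the entropy lower bound}\label{sec:proof}

\subsection{A Gaussian model}

For $\nu\in\cM$ and $0<\mu<1$, define
\[
 g=g_\nu(\mu):=\int\frac{1-\lambda^2}{1-\mu^2\lambda^2}\dd\nu(\omega)\in[0,1],
 \qquad\lambda=\tanh(\omega/2),
\]
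and
\begin{align}
 I(\nu)&:=-\frac12\int_0^1\log(1-\mu^2g)\,\frac{\mathrm d\mu}{\mu^2},
 \label{eq:Inu}\\
 J_f(\nu)&:=-\frac12\int_0^1\log\Bigl[(1-\mu^2g^2)
 \bigl((1-(1-f)\mu^2g)^2-\mu^2f^2\bigr)\Bigr]\frac{\mathrm d\mu}{\mu^2}.
 \label{eq:Jnu}
\end{align}
For fixed $\mu$, the integrand defining $g$ vanishes at infinity, so
$g_\nu(\mu)$ is continuous in $\nu$. Each of the three factors inside the
logarithms lies between $\max\{(1-\mu)^2,1-3\mu^2\}$ and $1$. By dominated
convergence, $I(\nu)$ and $J_f(\nu)$ are continuous on $\cM$.

\begin{proposition}\label{prop:limits}
Along the subsequence of Proposition~\ref{prop:wick},
\[
 \E I\longrightarrow\int I(\nu)\dd\Pi(\nu),\qquad
 \E J_f\longrightarrow\int J_f(\nu)\dd\Pi(\nu).
\]
\end{proposition}

\begin{proof}
First let $\nu$ have the form
\begin{equation}\label{eq:atomic}
 \nu=\sum_{l=1}^Lm_l\Bigl(\frac{1+\lambda_l}2\delta_{\omega_l}
 +\frac{1-\lambda_l}2\delta_{-\omega_l}\Bigr),\qquad
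 \lambda_l=\tanh\frac{\omega_l}2,
\end{equation}
with $m_l\ge0$ and $\sum_lm_l<1$. Such measures are dense in $\cM$. Take
anticommuting Majorana generators $\gamma,a_1,a_1',\dots,a_L,a_L'$, and put
\[
 \sigma_l=1+i\lambda_la_la_l',\qquad\sigma^\circ=\prod_l\sigma_l,\qquad
 b=\sum_l\sqrt{m_l}\,a_l.
\]
With $w_l=\sqrt{m_l(1-\lambda_l^2)}$, consider the invertible state
\begin{equation}\label{eq:model}
 (\sigma^\circ)^{1/2}(1+i\gamma b)(\sigma^\circ)^{1/2}
 =\sigma^\circ+\sum_lw_l\,i\gamma a_l\prod_{l'\ne l}\sigma_{l'}.
\end{equation}
The right side is the Wick expansion for the covariance whose nonzero entries
are $\lambda_l$ at $(a_l,a_l')$ and $w_l$ at $(\gamma,a_l)$, together with
their antisymmetric counterparts. So the state is Gaussian.

The product of four copies of \eqref{eq:model} is a cavity system, with
$\gamma_j$ the $j$th copy of $\gamma$. The differences in \eqref{eq:markov}
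vanish, since $D$ is additive on products. Each $b[F]$ is a linear combination
of the $a_l$ and $a_l'$. As $a_l$ exchanges the eigenvalues $1\pm\lambda_l$ of
$\sigma_l$, we have $\tau(\sigma^\circ b[F]b[G])=C_\nu(F,G)$. By Wick's formula,
the moments of this system are given by the integrand of \eqref{eq:wick}.
Lemma~\ref{lem:gaussian} and the determinants in Appendix~\ref{app:det} show
that its entropies \eqref{eq:IJ} are $I(\nu)$ and $J_f(\nu)$.

Now approximate $\Pi$ weakly by finitely supported laws on measures of the
form \eqref{eq:atomic}. Adding terms with $m_l=0$, we may use one value of $L$
for each law. Sampling $\nu$ from these laws gives an asymptotically Markov
sequence with limiting moments \eqref{eq:wick}. By continuity, its expected
entropies converge to the two stated integrals. Apply
Proposition~\ref{prop:comparison}.
\end{proof}

\subsection{The effect of one measurement}

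\begin{lemma}\label{lem:square}
Let $0<f<1/2$. For every $\nu\in\cM$,
\[
 J_f(\nu)-2I(\nu)\ge\frac12\int_0^1\bigl(g-(1-f)\mu^2g^2-f\bigr)^2\dd\mu.
\]
If $J_f(\nu)=2I(\nu)$, then $I(\nu)=-\frac12\log(1-f)$.
\end{lemma}

\begin{proof}
Use the identity $(1-y^2)(a^2-b^2)=(a-yb)^2-(ay-b)^2$ with
\[
 y=\mu g,\qquad a=1-(1-f)\mu^2g,\qquad b=\mu f.
\]
Here $a-yb=1-\mu^2g$ and $ay-b=\mu(g-(1-f)\mu^2g^2-f)$. Therefore
\[
 J_f(\nu)-2I(\nu)=-\frac12\int_0^1\log\Bigl(1-
 \frac{\mu^2(g-(1-f)\mu^2g^2-f)^2}{(1-\mu^2g)^2}\Bigr)\frac{\mathrm d\mu}{\mu^2}.
\]
The inequality follows from $-\log(1-x)\ge x$ and $0<1-\mu^2g\le1$.

If $J_f(\nu)=2I(\nu)$, then
\begin{equation}\label{eq:quadratic}
 (1-f)\mu^2g^2-g+f=0
\end{equation}
for almost every $\mu$. This quadratic is positive at $g=0$ and negative at
$g=1$. As $g\in[0,1]$, it must be the smaller root. The resulting integral
\eqref{eq:Inu} is evaluated in Appendix~\ref{app:integral}.
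\end{proof}

\subsection{Completion of the lower bound}

\begin{proposition}\label{prop:increment}
If $p/N\to f\in(0,1/2)$ and \eqref{eq:flat} holds, then
\[
 \limsup\bigl(d(p)-d(p-1)\bigr)\le-\tfrac12\log(1-f).
\]
\end{proposition}

\begin{proof}
Pass to a subsequence realizing the upper limit. Take the cavity systems of
Proposition~\ref{prop:optimal}, and pass to the further subsequence of
Proposition~\ref{prop:wick}. By Proposition~\ref{prop:limits} and the second
part of \eqref{eq:optimal},
\[
 \int\bigl(J_f(\nu)-2I(\nu)\bigr)\dd\Pi(\nu)\le0.
\]
By Lemma~\ref{lem:square}, the integrand vanishes $\Pi$-almost everywhere, and
$I(\nu)=-\frac12\log(1-f)$ there. Hence $\E I\to-\frac12\log(1-f)$. The first
part of \eqref{eq:optimal} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $d(p+2)-2d(p)+d(p-2)$, $2\le p\le N-2$, are nonnegative. Their sum
telescopes and is at most $4\log2$, by Lemma~\ref{lem:increments}. Call $p$
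\emph{regular} if its term is at most $N^{-1/2}$. All but $3\sqrt N$ of these
values of $p$ are regular.

Fix $0<\eta<1/4$. Uniformly over regular $p\in[\eta N,(1/2-\eta)N]$,
\[
 d(p)-d(p-1)\le-\tfrac12\log(1-p/N)+o(1).
\]
Otherwise some sequence of regular values with $p/N$ convergent would
contradict Proposition~\ref{prop:increment}. For the remaining $p\le N/2$, use
the bound $\log2$. Summing over $p\le2k$ gives, uniformly in $f=k/n\le1/2$,
\begin{align*}
 d(2k)&\le-\frac N2\int_0^f\log(1-t)\dd t+2\eta N+o(N)\\
 &=n\bigl[f+(1-f)\log(1-f)\bigr]+4\eta n+o(n).
\end{align*}
Every state satisfies $\E S(\rho_E)\ge k\log2-d(2k)$. Since $\eta$ is
arbitrary, \eqref{eq:main} follows.
\end{proof}

\appendix
\section{Determinants and an integral}

\subsection{The three determinants}\label{app:det}

Let $\Gamma_0$ be the covariance of $\sigma^\circ$, and put
$K=1+i\mu\Gamma_0$. Let $w$ be the vector with entry $w_l$ at $a_l$ and zero at
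$a_l'$. The diagonal entries of $K^{-1}$ are $(1-\mu^2\lambda_l^2)^{-1}$, and
$K$ is block diagonal. Hence
\[
 w^TK^{-1}w=\sum_l\frac{m_l(1-\lambda_l^2)}{1-\mu^2\lambda_l^2}=g.
\]
Adjoining $\gamma$ multiplies $\det K$ by the Schur complement $1-\mu^2g$. This
gives \eqref{eq:Inu}.

Next measure $i\gamma_1\gamma_2$. Both outcomes have probability $1/2$, so
$J_f$ is the average of $D(\rho_E^\pm)-D(\sigma)$. The Gaussian state
$\rho^\pm_E$ is a product of two factors.

The first factor lives on the $a$-generators of copies $1$ and $2$. By Wick's
formula, the measurement preserves their diagonal covariance blocks and
creates the off-diagonal block $\pm ww^T$. Its determinant is
\[
 \det\begin{pmatrix}K&\pm i\mu ww^T\\ \mp i\mu ww^T&K\end{pmatrix}
 =(\det K)^2(1-\mu^2g^2).
\]

The second factor lives on $u_1,u_2$ and the $a$-generators of copies $3$
and $4$. The covariance of $\gamma(u_i)$ with copy $i+2$ is $\sqrt{1-f}\,w$.
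The covariance between $\gamma(u_1)$ and $\gamma(u_2)$ is $\pm f$. Eliminating
the two blocks $K$ leaves
\[
 \det\begin{pmatrix}1-(1-f)\mu^2g&\pm i\mu f\\
 \mp i\mu f&1-(1-f)\mu^2g\end{pmatrix}
 =(1-(1-f)\mu^2g)^2-\mu^2f^2.
\]
The four factors $\det K$ account for $D(\sigma)$. This gives \eqref{eq:Jnu}.

\subsection{The entropy increment}\label{app:integral}

Let $g$ be the smaller root of \eqref{eq:quadratic}, and put $y=\mu g$. As
$\mu$ increases from $0$ to $1$, $y$ increases from $0$ to $y_1=f/(1-f)<1$.
Equation \eqref{eq:quadratic} gives
\[
 \mu=\frac{y}{f+(1-f)y^2},\qquad
 1-\mu y=\frac{f(1-y^2)}{f+(1-f)y^2}.
\]
It follows that $-\mu^{-1}\dd\log(1-\mu y)=2\dd y/(1-y^2)$. Integration by
parts, with no boundary term at zero, yields
\begin{align*}
 2I(\nu)&=-\int_0^1\log(1-\mu y)\,\frac{\mathrm d\mu}{\mu^2}
 =\log(1-y_1)+\int_0^{y_1}\frac{2\dd y}{1-y^2}\\
 &=\log(1+y_1)=-\log(1-f).
\end{align*}

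\end{document}
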